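\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\md}{\underline{d}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the Clifford inequality for semistable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14H51, 14H20.}

\begin{document}

\begin{abstract}
Christ bounded the number of sections of a line bundle of uniform multidegree on a semistable curve by its degree and the number of leaves of a forest attached to the dual graph. We give a short proof of this bound, valid in any characteristic. We replace the leaves by marked points, which gives a stronger statement that is preserved when a node in the base locus is normalized. Once no such node is left, the textbook proof of Clifford's inequality applies.
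\end{abstract}

\maketitle

\section{Introduction}

A line bundle $L$ of degree $0 \leq d \leq 2g-2$ on a smooth curve $X$ of genus $g$ satisfies Clifford's inequality
\begin{equation}\label{eq:classic}
h^0(X,L) \leq \frac{d}{2} + 1.
\end{equation}
On a reducible nodal curve, the total degree does not control $h^0(X,L)$, and the hypothesis has to be imposed one component at a time. One says that $L$ has \emph{uniform multidegree} if
\[
0 \leq \deg\left(L|_{X_v}\right) \leq \deg\left(\omega_X|_{X_v}\right)
\]
for every irreducible component $X_v$, where $\omega_X$ is the dualizing sheaf. Call a line bundle \emph{nef} if it has nonnegative degree on every irreducible component. The condition then says that $L$ and its \emph{residual} $\omega_X \otimes L^{-1}$ are nef. It forces $\omega_X$ to be nef, that is, $X$ to be \emph{semistable}.

Christ \cite{Christ} showed that \eqref{eq:classic} can fail for uniform multidegrees, and found the sharp bound that replaces it. The purpose of this note is to give a simpler proof of his theorem.

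\subsection{Results}

Let $\GG_X^\Br$ be the forest that results from the dual graph $\GG_X$ when every edge other than a bridge is contracted. We write $\ell(X)$ for its number of leaves plus twice its number of isolated vertices. In \cite{Christ} this number is denoted by $\# l(\GG_X^\Br)$.

\begin{thm}[{\cite[Theorem 1.1]{Christ}}]\label{thm:main}
If a line bundle $L$ on a semistable curve $X$ has uniform multidegree and total degree $d$, then
\[
h^0(X,L) \leq \frac{d}{2} + \frac{\ell(X)}{2}.
\]
\end{thm}

Normalizing a node can destroy both semistability and uniformity, and its effect on $\ell(X)$ depends on the whole dual graph. We therefore prove a more general statement, which is better suited to induction. Call an effective divisor $D$, supported on the smooth locus of a nodal curve $X$, \emph{admissible} if
\begin{equation}\label{eq:admissible}
\deg\left(D|_Y\right) + |Y \cap Y^c| \geq 2 \qquad \text{for every subcurve } \emptyset \neq Y \subseteq X.
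\end{equation}
Here $Y^c$ is the closure of $X \setminus Y$. For $Y = X$ the condition reads $\deg(D) \geq 2$.

\begin{thm}[Clifford inequality with marked points]\label{thm:marked}
Let $X$ be a nodal curve, $D$ an admissible divisor, and $L$ a line bundle with residual $M$. If $L(D)$ and $M(D)$ are nef, then
\[
2h^0(X,L) \leq \deg(L) + \deg(D).
\]
\end{thm}

The proof uses a single operation. If a node is a base point of $L$, we normalize it, subtract its two preimages from $L$, and add them to $D$. Theorem~\ref{thm:main} follows by placing one point of $D$ on each leaf and two on each isolated vertex.

For completeness, we also prove the two assertions that accompany the bound in \cite[Theorem 1.3]{Christ}. In the second, we obtain $\frac d2$ in place of $\frac d2 + 1$.

\begin{thm}\label{thm:complements}
Let $X$ be a semistable curve.
\begin{enumerate}
\item Some line bundle of uniform multidegree on $X$ attains equality in Theorem~\ref{thm:main}.
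\item If $\md$ is a uniform multidegree of total degree $d$, then $h^0(X,L) \leq \frac d2$ for a general line bundle $L$ of multidegree $\md$.
\end{enumerate}
\end{thm}

\subsection{Previous results}

For integral curves, \eqref{eq:classic} is proved in the appendix, written with Harris, to a paper of Eisenbud, Koh and Stillman \cite{EKS}. Reducible curves were studied by Caporaso \cite{Caporaso}, Franciosi and Tenni \cite{FT}, and Franciosi \cite{Franciosi}; see \cite[Remark 5.2]{Christ} for corrections concerning separating nodes. In particular, \cite[Theorem A]{FT} gives \eqref{eq:classic} on a connected curve without separating nodes, provided that $L$ and its residual each have a section that vanishes identically on no component. The role of base points at intersections of components is also visible in the splitting index of \cite[\S 2.3]{FT}. Barbosa, Christ and Melo \cite{BCM} apply Theorem~\ref{thm:main} to construct Clifford representatives.

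The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one \cite[\S\S 3, 4 and 6.1]{Christ}. It is an induction with five cases, starting from the theorem of \cite{EKS}. It uses stabilization, Dhar subgraphs, Caporaso's lemma on neutral pairs, and three lemmas on how $\ell(X)$ changes with the graph. We need none of these, but we do take two ideas from that proof: induction by partial normalization, and the symmetry between $L$ and its residual. The dimension count at the end of our induction is the classical one for smooth curves \cite[IV, Theorem 5.4 and Lemma 5.5]{Hartshorne}. The new ingredient is the divisor $D$ together with condition \eqref{eq:admissible}.

The example in the proof of Theorem~\ref{thm:complements}~(1) is Christ's \cite[Proposition 5.4]{Christ}. The use of orientations of the dual graph in the proof of (2) goes back to Beauville's treatment of degree $g-1$ \cite[\S 2]{Beauville}.

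\subsection{Structure of the paper}

Section~\ref{sec:conventions} lists the standard facts that we use. Section~\ref{sec:sections} contains the classical dimension count. Theorems~\ref{thm:marked} and~\ref{thm:main} are proved in Subsections~\ref{subsec:marked} and~\ref{subsec:uniform}. Subsection~\ref{subsec:generic}, which is not needed for them, proves Theorem~\ref{thm:complements}.

\section{Notation and Conventions}\label{sec:conventions}

The ground field $k$ is algebraically closed, of any characteristic. Curves are projective and reduced, have at worst nodes, and may be disconnected. A \emph{subcurve} is a nonempty union of irreducible components. The \emph{dual graph} $\GG_X$ has the irreducible components $X_v$ as vertices and the nodes as edges. A node is \emph{separating} if its edge is a bridge, that is, lies on no cycle. A \emph{base point} of a line bundle is a point at which all its global sections vanish.

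We use two standard facts about the dualizing sheaf; see \cite[Chapter X, \S 2]{ACG}. First, if $\nu \colon X' \to X$ is the partial normalization at a node with preimages $p_1, p_2$, then
\begin{equation}\label{eq:adjunction}
\omega_{X'} \simeq (\nu^*\omega_X)(-p_1-p_2).
\end{equation}
Second, let $X$ be connected of arithmetic genus $g$. Then $h^0(X,\omega_X) = g$ and $\deg(\omega_X) = 2g-2$, and a line bundle $L$ with residual $M$ satisfies the Riemann--Roch formula
\begin{equation}\label{eq:RR}
h^0(X,L) - h^0(X,M) = \deg(L) - g + 1 = \frac{\deg(L) - \deg(M)}{2}.
\end{equation}

\section{Global sections that vanish at no node}\label{sec:sections}

In this section, we check that the usual proof of \eqref{eq:classic} works as long as no node is a base point.

\begin{lma}\label{lma:classic}
Let $X$ be a connected nodal curve and $L$ a line bundle with residual $M$. Suppose that $L$ and $M$ have nonzero global sections, and that no node is a base point of either. Then $2h^0(X,L) \leq \deg(L) + 2$.
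\end{lma}

\begin{proof}
The nonzero sections of $L$ that vanish at no node, taken up to scalars, form a dense open subset $U_L \subseteq \PP H^0(X,L)$. Such a section $s$ vanishes identically on no component, because either $X$ is irreducible or every component contains a node. So $\dv(s)$ is an effective divisor on the smooth locus. It determines $s$ up to a scalar, since $H^0(X,\cO_X) = k$. The same holds for $M$.

An effective divisor on the smooth locus is a sum of two effective divisors in only finitely many ways. Hence the multiplication morphism
\[
U_L \times U_M \longrightarrow \PP H^0(X,\omega_X)
\]
has finite fibers. Comparing dimensions gives $h^0(X,L) + h^0(X,M) \leq g+1$, and adding \eqref{eq:RR} gives the claim.
\end{proof}

\section{The Inequality}

\subsection{The inequality with marked points}\label{subsec:marked}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
We use induction on the number of nodes. The hypotheses pass to connected components and the conclusion is additive, so let $X$ be connected. By \eqref{eq:RR},
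\[
2h^0(X,L) - \deg(L) = 2h^0(X,M) - \deg(M),
\]
so we are free to exchange $L$ and $M$.

\medskip

\emph{Case 1: No node is a base point of $L$ or of $M$.} This includes the start of the induction, where $X$ is smooth. If $h^0(X,L) = 0$, the claim reads $0 \leq \deg(L(D))$, which holds because $L(D)$ is nef. The case $h^0(X,M) = 0$ is symmetric. Otherwise the claim follows from Lemma~\ref{lma:classic}, as $\deg(D) \geq 2$.

\medskip

\emph{Case 2: Some node $p$ is a base point of $L$ or of $M$}, say of $L$. Let $\nu \colon X' \to X$ be the partial normalization at $p$, with preimages $p_1,p_2$, and set
\[
L' = (\nu^*L)(-p_1-p_2), \qquad D' = \nu^*D + p_1 + p_2.
\]
By \eqref{eq:adjunction}, the residual of $L'$ is $M' = \nu^*M$. Thus
\[
L'(D') = \nu^*\bigl(L(D)\bigr) \qquad \text{and} \qquad M'(D') = \nu^*\bigl(M(D)\bigr)(p_1+p_2)
\]
are nef. Moreover, $D'$ is admissible. Indeed, when a subcurve $Y \subseteq X$ is replaced by the corresponding subcurve of $X'$, the number $|Y \cap Y^c|$ changes only if $p \in Y \cap Y^c$. In that case it drops by one, and the subcurve gains one of the points $p_1, p_2$ of $D'$.

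Every section of $L$ vanishes at $p$, so pull-back embeds $H^0(X,L)$ in $H^0(X',L')$. By induction,
\[
2h^0(X,L) \leq 2h^0(X',L') \leq \deg(L') + \deg(D') = \deg(L) + \deg(D). \qedhere
\]
\end{proof}

\subsection{Uniform multidegrees}\label{subsec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By additivity, let $X$ be connected, so that $\GG_X^\Br$ is a tree. If it is a single vertex, let $D$ be the sum of any two smooth points. Otherwise choose, for each leaf, a smooth point of $X$ on the corresponding subcurve, and let $D$ be the sum of these points. In both cases $\deg(D) = \ell(X) \geq 2$.

Condition \eqref{eq:admissible} needs checking only when $|Y \cap Y^c| \leq 1$. If $Y \cap Y^c$ is empty, then $Y = X$ and $\deg(D|_Y) \geq 2$. If it is a single node, that node is separating, and $Y$ corresponds to one side of an edge of $\GG_X^\Br$. Each side of an edge in a tree contains a leaf of the tree, so $\deg(D|_Y) \geq 1$. Hence $D$ is admissible.

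Since $L$ and its residual $M$ are nef, so are $L(D)$ and $M(D)$. Theorem~\ref{thm:marked} now gives $2h^0(X,L) \leq d + \ell(X)$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:marked} also applies outside the uniform range. For example, let $X$ be connected without separating nodes, so that \eqref{eq:admissible} just says $\deg(D) \geq 2$. Let $L$ be any line bundle, of total degree $d$ and degree $\md_v$ on $X_v$. Put $\delta_v = \max\{0,\, -\md_v,\, \md_v - \deg(\omega_X|_{X_v})\}$ points of $D$ on $X_v$, and add further points if the total is less than two. This gives
\[
2h^0(X,L) \leq d + \max\Bigl\{2, \sum_v \delta_v\Bigr\}.
\]
Compare \cite[Theorem C]{FT}, which treats nef sheaves on $4$-connected curves.
\end{rmk}

\subsection{Sharpness and generic behaviour}\label{subsec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:complements}]
(1) Again let $X$ be connected. If it has no separating node, take $L = \cO_X$. Otherwise let $Y_1, \dots, Y_{\ell(X)}$ be the subcurves corresponding to the leaves of $\GG_X^\Br$. Write $g_i$ for the arithmetic genus of $Y_i$, and $Y_i \cap Y_i^c = \{q_i\}$. Glue the bundles $\omega_X|_{Y_i} \simeq \omega_{Y_i}(q_i)$ and the trivial bundle on the remaining components to a line bundle $L$. Its multidegree is uniform, and $\deg(L) = \sum_i (2g_i - 1)$. Sections of $\omega_{Y_i}$ extend by zero to sections of $L$. Therefore
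\[
2h^0(X,L) \geq 2\sum_i g_i = \deg(L) + \ell(X),
\]
and equality holds by Theorem~\ref{thm:main}.

\medskip

(2) The variety $\Pic^{\md}(X)$ of line bundles of multidegree $\md$ is irreducible. By semicontinuity, it suffices to find one $L$ in it with $h^0(X,L) \leq \frac d2$.

Orient $\GG_X$ so that in-degree and out-degree differ by at most one at each vertex. To do so, join the vertices of odd valence to an auxiliary vertex and follow an Euler tour in each connected component. Let $C = \bigsqcup_v C_v$ be the normalization of $X$, and $g_v$ the genus of $C_v$. The orientation labels the preimages of each node $p$ as $p^+$ and $p^-$. Set
\[
A^\pm = \sum_p p^\pm, \qquad b_v^\pm = g_v - 1 + \deg\left(A^\pm|_{C_v}\right).
\]
By semistability, a vertex with $g_v = 0$ has valence at least $2$, so $b_v^\pm \geq 0$ for all $v$. By uniformity, $0 \leq \md_v \leq \deg(\omega_X|_{X_v}) = b_v^+ + b_v^-$.

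A general line bundle of degree $e$ on $C_v$ has $\max\{0, e - g_v + 1\}$ independent sections. So a general line bundle $N$ of multidegree $\md$ on $C$ satisfies
\[
h^0\bigl(C,N(-A^+)\bigr) + h^0\bigl(C,N(-A^-)\bigr)
= \sum_v \bigl( \max\{0, \md_v - b_v^+\} + \max\{0, \md_v - b_v^-\} \bigr) \leq d,
\]
because the summand for $v$ is at most $\md_v$. After reversing the orientation if necessary, we have $h^0(C,N(-A^+)) \leq \frac d2$.

Trivialize the fibers of $N$ at the points $p^\pm$. For $t \in k$, let $V_t \subseteq H^0(C,N)$ be defined by the equations $s(p^+) = t\, s(p^-)$, one for each node $p$. Then $V_0 = H^0(C,N(-A^+))$, and hence $\dim V_t \leq \frac d2$ for all but finitely many $t$. For $t \neq 0$, the same equations glue $N$ to a line bundle of multidegree $\md$ on $X$ whose space of global sections is $V_t$.
\end{proof}

\end{document}
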